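\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\II}{\mathop{\mathrm{II}}\nolimits}
\newcommand{\Ric}{\mathop{\mathrm{Ric}}\nolimits}

\title{A direct construction of metrics with prescribed Ricci
curvature near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $o$ be a boundary point of a manifold $M$. Consider the equation
$\Ric(G)=T$ near $o$, with the induced metric and the second
fundamental form of $\partial M$ prescribed. A.~Pulemotov found a
necessary and sufficient condition for solvability, and proved
uniqueness, in the class of diagonal metrics that depend only on the
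transverse coordinate. We give a short proof of these results. When
the principal curvatures of the level sets are taken as unknowns,
the problem becomes an explicit first-order system of ordinary
differential equations in the original coordinate. Neither a change
of gauge nor the Bianchi identity is needed.
\end{abstract}

\section{Introduction}

This paper concerns the problem of recovering a Riemannian metric
$G$ on a manifold $M$ from the equation
\begin{align}\label{intro_eq}
\Ric(G)=T,
\end{align}
in which $T$ is a given symmetric $(0,2)$-tensor. Let us first
recall some history. D.~DeTurck solved~\eqref{intro_eq} near any
interior point at which $T$ is nondegenerate~\cite{DT81} and went on
to study the Lorentzian Cauchy problem~\cite{DT83}. Global solutions
need not exist, as he and N.~Koiso showed in~\cite{DK84}. For
results under rotational symmetry, see~\cite{H84,CD94}.

Now let $M$ have a boundary, given near a point $o$ by $r=0$ in
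coordinates $(r,q_1,\ldots,q_{n-1})$. In~\cite{P13}, A.~Pulemotov
supplemented~\eqref{intro_eq} with the conditions
\begin{align}\label{intro_BC}
G_{\partial M}=R,\qquad \II(G)=S
\end{align}
on the induced metric and the second fundamental form. He worked
with diagonal tensors whose components depend on $r$ alone. Assuming
that the $dr\otimes dr$ component of $T$ does not vanish, he showed
that a single inequality on the data is necessary and sufficient for
local solvability, and that the solution is unique. These are
Theorems~3.1, 3.5, and~3.8 of~\cite{P13}. Our purpose is to prove
all three more simply, with the same hypotheses and conclusions.

The obstacle is the coefficient $h^2$ of $dr\otimes dr$ in $G$.
Equation~\eqref{intro_eq} does not contain $h''$, and it cannot be
solved for the highest derivatives of the components of $G$. Two
ways around this have been used. The first is to change the
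coordinate $r$. Existence is proved in~\cite{P13} by a version of
DeTurck's trick, which produces an auxiliary metric together with a
diffeomorphism. Uniqueness requires a separate argument, in which
two more differential equations are solved to bring two given
metrics into a common gauge. L.~Verdiani and W.~Ziller also use a
reparametrization to prescribe the transverse component of the Ricci
curvature near a singular orbit~\cite{VZ24}. The second way appears
in~\cite{P16}, a paper that contains cohomogeneity one analogues of
the three theorems, and in the work of T.~Buttsworth and
A.~Krishnan~\cite{BK22}. There, the contracted Bianchi identity
supplies a differential equation for $h$. After solving the
resulting system, one recovers the $dr\otimes dr$ component
of~\eqref{intro_eq} by showing that it propagates from its initial
value.

We will need no differential equation for $h$ at all. Take the
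metric and the principal curvatures of the level sets of $r$ as the
unknowns. Then $h'$ disappears from~\eqref{intro_eq}, and the Gauss
equation gives $h$ as an explicit function of $r$ and these
unknowns. What remains is a first-order system whose initial data
are exactly~\eqref{intro_BC}. Pulemotov's inequality says that the
initial point belongs to the domain of this system. Existence and
uniqueness are then the two halves of the Picard--Lindel\"of theorem.

The ingredients are known. The shape operator is a standard unknown
for the cohomogeneity one Einstein equation; see~\cite{EW00}.
Solving the Gauss constraint for the lapse, which is the counterpart
of $h$ in general relativity, is an idea of R.~Baierlein, D.~Sharp,
and J.~Wheeler~\cite{BSW62}. Closest to our argument is
\cite[Remark~3.2]{P13}, which records the value of $h$ on the
boundary in terms of $T$, $R$, and $S$. Our contribution is to use
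that formula on every level set, so as to eliminate $h$.
Remark~\ref{rem_variables} compares this with the formulas for $h$
in~\cite{P16,BK22}.

Section~\ref{sec_curv} contains the one curvature computation we
require. The three theorems are proved in Section~\ref{sec_main}.
Section~\ref{sec_torus} recovers their application to a solid torus.

\section{Curvature near the boundary}\label{sec_curv}

We adopt the setting and the terminology of~\cite{P13}. Let $M$ be a
smooth manifold with boundary, of dimension $n\ge2$. Let
$(r,q_1,\ldots,q_{n-1})$ be coordinates that identify a neighborhood
$U$ of $o\in\partial M$ with $[0,\infty)\times\mathbb R^{n-1}$. For
$x>0$, write $U_x$ for the part of $U$ where $r<x$. The indices $i$
and $j$ always run from $1$ to $n-1$, and a prime means $d/dr$. A
tensor $T$ and a metric $G$ on $U_x$ are of \emph{type $\mathcal A$}
if
\begin{align}
T&=\sigma(r)\,dr\otimes dr+\sum_i\phi_i(r)\,dq_i\otimes dq_i,
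\label{def_T}\\
G&=h^2(r)\,dr\otimes dr+\sum_if_i^2(r)\,dq_i\otimes dq_i,
\label{def_G}
\end{align}
where all the functions are smooth on $[0,x)$ and $h,f_i>0$. The
metric that $G$ induces on $U\cap\partial M$ is $G_{\partial M}$.
The second fundamental form is $\II(G)(X,Y)=G(\nabla_X\nu,Y)$, with
$\nu$ the outward unit normal.

Given the metric~\eqref{def_G}, introduce the orthonormal frame
$e_0=\frac1h\frac\partial{\partial r}$,
$e_i=\frac1{f_i}\frac\partial{\partial q_i}$ and the functions
\begin{align}\label{def_k}
k_i=-\frac{f_i'}{hf_i}\,.
\end{align}
The proof below shows that these are the principal curvatures of the
level sets of $r$.

\begin{lemma}\label{lem_curv}
The boundary data of $G$ are
\begin{align}\label{bdy_data}
G_{\partial M}=\sum_if_i^2(0)\,dq_i\otimes dq_i,\qquad
\II(G)=\sum_ik_i(0)f_i^2(0)\,dq_i\otimes dq_i.
\end{align}
The tensor $\Ric(G)$ is diagonal in the frame $e_0,\ldots,e_{n-1}$,
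and its diagonal entries $\rho_0,\ldots,\rho_{n-1}$ satisfy
\begin{align}\label{ricci}
\rho_i=\frac{k_i'}h-k_i\sum_jk_j,\qquad
\rho_0=\sum_i\rho_i+2\sum_{i<j}k_ik_j.
\end{align}
\end{lemma}

\begin{proof}
Let $a,b,c$ run from $0$ to $n-1$. The dual coframe
$\theta^0=h\,dr$, $\theta^i=f_i\,dq_i$ obeys $d\theta^0=0$ and
$d\theta^i=-k_i\,\theta^0\wedge\theta^i$. Hence the skew-symmetric
solution of the structure equations
$d\theta^a=-\sum_b\omega^a_b\wedge\theta^b$ is
\begin{align*}
\omega^0_i=-\omega^i_0=k_i\theta^i,\qquad \omega^i_j=0.
\end{align*}
In particular, $\nabla_{e_i}(-e_0)=k_ie_i$. As $\nu=-e_0$, this
gives the second formula in~\eqref{bdy_data}. The first is immediate
from~\eqref{def_G}.

The curvature forms
$\Omega^a_b=d\omega^a_b+\sum_c\omega^a_c\wedge\omega^c_b$ are
\begin{align*}
\Omega^0_i=\Big(\frac{k_i'}h-k_i^2\Big)\,\theta^0\wedge\theta^i,
\qquad \Omega^i_j=-k_ik_j\,\theta^i\wedge\theta^j.
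\end{align*}
Each $\Omega^a_b$ is a multiple of $\theta^a\wedge\theta^b$, so
$\Ric(G)$ is diagonal, with
\begin{align*}
\rho_0=\sum_i\Big(\frac{k_i'}h-k_i^2\Big),\qquad
\rho_i=\frac{k_i'}h-k_i^2-\sum_{j\ne i}k_ik_j.
\end{align*}
The last equality is the first formula in~\eqref{ricci}. Summing it
over $i$ gives the second.
\end{proof}

\section{The prescribed Ricci curvature equation}\label{sec_main}

Fix $x>0$ and a tensor $T$ of the form~\eqref{def_T} on $U_x$. The
boundary data will be
\begin{align*}
R=\sum_i\alpha_i^2\,dq_i\otimes dq_i,\qquad
S=\sum_i\eta_i\,dq_i\otimes dq_i
\end{align*}
with constants $\alpha_i>0$ and $\eta_i\in\mathbb R$. For
$f\in(0,\infty)^{n-1}$ and $k\in\mathbb R^{n-1}$, put
\begin{align*}
Q(r,f,k)=\sum_i\frac{\phi_i(r)}{f_i^2}+2\sum_{i<j}k_ik_j.
\end{align*}
The equation $\Ric(G)=T$ means that $\rho_i=\phi_i/f_i^2$ and
$\rho_0=\sigma/h^2$. By Lemma~\ref{lem_curv}, this equation and
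definition~\eqref{def_k} are together equivalent to
\begin{gather}
f_i'=-hk_if_i,\qquad
k_i'=h\bigg(\frac{\phi_i}{f_i^2}+k_i\sum_jk_j\bigg),
\label{evolution}\\
Q(r,f,k)=\frac\sigma{h^2}\,.\label{constraint}
\end{gather}
By the same lemma, conditions~\eqref{intro_BC} are equivalent to
\begin{align}\label{initial}
f_i(0)=\alpha_i,\qquad k_i(0)=\frac{\eta_i}{\alpha_i^2}\,.
\end{align}
The necessary condition comes first. It is obtained just as
in~\cite{P13}.

\begin{theorem}[{\cite[Theorem~3.1]{P13}}]\label{thm_nec}
If $\sigma(0)\ne0$ and
problem~\eqref{intro_eq}--\eqref{intro_BC} is solved by a type
$\mathcal A$ metric on $U_x$, then
\begin{align}\label{ineq}
\frac1{\sigma(0)}\bigg(\sum_i\frac{\phi_i(0)}{\alpha_i^2}
+2\sum_{i<j}\frac{\eta_i\eta_j}{\alpha_i^2\alpha_j^2}\bigg)>0.
\end{align}
\end{theorem}

\begin{proof}
By~\eqref{constraint} and~\eqref{initial}, the left-hand side is
$1/h^2(0)$.
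\end{proof}

Next, we eliminate $h$. Extend $\sigma$ and $\phi_i$ smoothly to an
interval $(-\delta,x)$ with $\delta>0$. The function
\begin{align*}
H(r,f,k)=\sqrt{\frac{\sigma(r)}{Q(r,f,k)}}
\end{align*}
is smooth and positive on the open set
\begin{align*}
\mathcal D=\big\{(r,f,k)\in(-\delta,x)\times(0,\infty)^{n-1}
\times\mathbb R^{n-1}\,\big|\,\sigma(r)Q(r,f,k)>0\big\}.
\end{align*}
Substituting $H$ for $h$ in~\eqref{evolution}, we obtain the system
\begin{align}\label{ODE}
f_i'=-H(r,f,k)\,k_if_i,\qquad
k_i'=H(r,f,k)\bigg(\frac{\phi_i(r)}{f_i^2}+k_i\sum_jk_j\bigg),
\end{align}
whose right-hand side is smooth on $\mathcal D$.

We will use the Picard--Lindel\"of theorem in the following form;
see~\cite[Chapter~II]{Ha64}. Suppose $F$ is a smooth
$\mathbb R^m$-valued function on an open subset of
$\mathbb R\times\mathbb R^m$ containing $(0,y_0)$. Then the problem
$y'=F(r,y)$, $y(0)=y_0$ has a smooth solution on $[0,\epsilon)$ for
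all small $\epsilon>0$, and two solutions defined on the same
interval $[0,b)$ coincide. The graph of a solution is understood to
lie in the domain of $F$.

\begin{theorem}[{\cite[Theorem~3.5]{P13}}]\label{thm_ex}
If $\sigma(0)\ne0$ and inequality~\eqref{ineq} holds, then
problem~\eqref{intro_eq}--\eqref{intro_BC} is solved by a type
$\mathcal A$ metric on $U_\epsilon$ for some $\epsilon\in(0,x)$.
\end{theorem}

\begin{proof}
By~\eqref{ineq}, the initial point specified in~\eqref{initial} lies
in $\mathcal D$. So~\eqref{ODE} has a smooth solution $(f,k)$ with
these initial values on some $[0,\epsilon)$, $\epsilon<x$. Set
$h(r)=H(r,f(r),k(r))$. The functions $h$ and $f_i$ are smooth and
positive, and thus define a metric~\eqref{def_G} on $U_\epsilon$.
Equations~\eqref{evolution} hold by~\eqref{ODE},
and~\eqref{constraint} holds by the definition of $H$. Together
with~\eqref{initial}, they give~\eqref{intro_eq}
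and~\eqref{intro_BC}.
\end{proof}

The same system yields uniqueness on the whole of $U_x$.

\begin{theorem}[{\cite[Theorem~3.8]{P13}}]\label{thm_uniq}
Assume $\sigma$ has no zeros in $[0,x)$. If two type $\mathcal A$
metrics on $U_x$ have Ricci curvature $T$ and induce the same metric
and the same second fundamental form on $U\cap\partial M$, then they
are equal.
\end{theorem}

\begin{proof}
For either metric, \eqref{constraint} gives
$\sigma Q=\sigma^2/h^2>0$ on $[0,x)$. Hence the graph of $(f,k)$
lies in $\mathcal D$, and $h=H(r,f,k)$. By~\eqref{evolution}, the
pair $(f,k)$ solves~\eqref{ODE} on $[0,x)$. By~\eqref{bdy_data}, its
initial value is the same for both metrics. The two metrics
therefore have the same $(f,k)$, and so the same $h=H(r,f,k)$.
\end{proof}

This finishes the proof of the main results of~\cite{P13}. We close
the section with two remarks on the method.

\begin{remark}\label{rem_variables}
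It is essential to work with $k$ rather than $f'$. In terms of $f'$,
the Gauss equation~\eqref{constraint} reads
\begin{align*}
h^2\sum_i\frac{\phi_i}{f_i^2}
=\sigma-2\sum_{i<j}\frac{f_i'f_j'}{f_if_j}\,.
\end{align*}
This identity occurs in~\cite{P13}, and its analogues are solved for
$h$ in \cite[Section~3.1]{P16} and~\cite[Section~2]{BK22}. However,
the coefficient of $h^2$ can vanish under the hypotheses of
Theorem~\ref{thm_ex}, even for nondegenerate $T$. It does so at
$r=0$ when $n=3$, $\sigma=\phi_1=1$, $\phi_2=-1$, and
$\alpha_i=\eta_i=1$. Moreover, the equations for $f_i''$ contain
$h'$, so substituting a function of $f'$ for $h$ brings in new
second derivatives. With $k$ as the unknown, $h'$ is absent, and the
coefficient of $h^{-2}$ is precisely the function $\sigma$ that is
assumed not to vanish.
\end{remark}

\begin{remark}
System~\eqref{ODE} neither differentiates the components of $T$ nor
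composes them with an unknown function. If they are merely
continuous, its right-hand side is still continuous and locally
Lipschitz in $(f,k)$, which is enough for the existence and
uniqueness of $C^1$ solutions. The three theorems then hold, with
the same proofs, for metrics with $h\in C^0$ and $f_i,k_i\in C^1$.
The Ricci curvature of such a metric makes sense because the metric
is $C^2$ after the $C^1$ change of coordinate $s=\int_0^rh$. Indeed,
$df_i/ds=-k_if_i$ is a $C^1$ function of $s$.
\end{remark}

\section{The example of a solid torus}\label{sec_torus}

Let $\mathcal T=D^2\times S^1$. Denote by $1-r$ the radial
coordinate on the unit disk $D^2$, and by
$q_1,q_2\in\mathbb R/\mathbb Z$ the angular coordinates on $D^2$ and
$S^1$. For $x\in(0,1]$, the inequality $r<x$ defines a collar
$\mathcal T_x$ of $\partial\mathcal T$. Tensors and metrics on
$\mathcal T_x$ of the forms~\eqref{def_T} and~\eqref{def_G} are
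called \emph{rotationally symmetric}. Take $R$ and $S$ on
$\partial\mathcal T$ as in Section~\ref{sec_main}, with $n=3$.

\begin{proposition}[{\cite[Proposition~4.1]{P13}}]
Let $T$ be rotationally symmetric on $\mathcal T_x$, with
$\sigma(0)\ne0$. Problem~\eqref{intro_eq}--\eqref{intro_BC} has a
rotationally symmetric solution on some $\mathcal T_\epsilon$,
$\epsilon\in(0,x)$, if and only if~\eqref{ineq} holds. When $\sigma$
has no zeros in $[0,\epsilon)$, there is at most one such solution
on $\mathcal T_\epsilon$.
\end{proposition}

\begin{proof}
Pullback by the covering
$[0,\epsilon)\times\mathbb R^2\to\mathcal T_\epsilon$ is a bijection
from rotationally symmetric metrics to type $\mathcal A$ metrics. It
respects the Ricci curvature and the boundary data. Apply
Theorems~\ref{thm_nec}, \ref{thm_ex}, and~\ref{thm_uniq}.
\end{proof}

\end{document}
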